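\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\NDP}{\textsf{NDP}}
\newcommand{\NDPplanar}{\textsf{NDP-Planar}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mset}{\mathcal{M}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\qset}{\mathcal{Q}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Simpler Algorithm for Node-Disjoint Paths in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Node-Disjoint Paths (\NDP) problem asks to connect as many given demand pairs as possible by node-disjoint paths in an $n$-vertex graph. A greedy algorithm gives an $O(\sqrt n)$-approximation. For planar graphs, Chuzhoy, Kim and Li improved the ratio to $\tilde O(n^{9/19})$, and showed how to route $\tilde\Omega(\opt^{1/19})$ pairs. Their long proof combines the Ellipsoid method, a well-linked decomposition, and approximation algorithms for routing on a disc and on a cylinder. We give a short combinatorial proof of both results that needs none of these tools. It also yields better bounds: a deterministic $O(n^{6/13})$-approximation, and a routing of $\Omega(\opt^{1/13})$ pairs. The algorithm consists of greedy choices, maximum flow computations, and a longest path computation in an acyclic graph.
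\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of Node-Disjoint Paths (\NDP) consists of an undirected $n$-vertex graph $G$ and a set $\mset=\{(s_1,t_1),\ldots,(s_k,t_k)\}$ of \emph{demand pairs} of vertices. A solution routes some of the pairs on node-disjoint paths, and $\opt=\opt(G,\mset)$ is the largest number of pairs that can be routed. We write \NDPplanar{} for the restriction to planar graphs. The problem is solvable in polynomial time for fixed $k$~\cite{RS95}. For general $k$, routing greedily along shortest paths gives an $O(\sqrt n)$-approximation~\cite{KS04}. Rounding the multicommodity flow relaxation cannot do better, as its integrality gap is $\Omega(\sqrt n)$ already in grids. Chuzhoy and Kim~\cite{CK15} got around this obstacle for grids, with ratio $\tilde O(n^{1/4})$. Chuzhoy, Kim and Li~\cite{CKL16} then obtained an $O(n^{9/19}\poly\log n)$-approximation for all planar graphs, together with an algorithm that routes $\Omega(\opt^{1/19}/\poly\log n)$ pairs. We know of no later improvement or simplification of these two theorems. This paper gives a short proof of both.

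\paragraph{Other Related Work.}
Chuzhoy, Kim and Nimavat proved, under standard assumptions, that \NDPplanar{} is hard to approximate within $2^{\Omega(\sqrt{\log n})}$ even when all sources lie on one face~\cite{CKN17}, and within $2^{\Omega(\log^{1-\epsilon}n)}$ in grids~\cite{CKN18a}. For grids with all sources on the boundary, they gave a $2^{O(\sqrt{\log n}\log\log n)}$-approximation~\cite{CKN18b}. A constant ratio is known when $G$ stays planar after an edge is added for every demand pair~\cite{STV22}.

\paragraph{Our Results and Techniques.}
Throughout, \emph{efficient} means deterministic and polynomial-time.

\begin{theorem}\label{thm:main1}
\NDPplanar{} has an efficient $O(n^{6/13})$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:main2}
In every instance of \NDPplanar, a routing of $\Omega(\opt^{1/13})$ demand pairs can be found efficiently.
\end{theorem}

Since $6/13<9/19$ and $1/13>1/19$, these imply the two main theorems of~\cite{CKL16} (Theorems 1.2 and 1.3 there). That paper also gives $O(\log k)$-approximations for routing on a disc and on a cylinder, as auxiliary results. We neither use nor reprove them.

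Theorem~\ref{thm:main1} follows from Theorem~\ref{thm:main2} by recursing on planar separators. For Theorem~\ref{thm:main2}, we must route $q$ pairs whenever $\opt$ is a large multiple of $q^{13}$. We follow the dichotomy of~\cite{CK15,CKL16}: either many terminals are far from each other, and their pairs can be routed in any order, or many terminals are close to one or two points, and planarity dictates the order. Three changes make the proof short.

First, we start by finding a wide \emph{band} of concentric cycles that is crossed by many paths of an optimal solution. This takes two applications of a greedy packing lemma. The paths that cross the band supply all the connectivity we need, so there is no linear program and no well-linked decomposition.

Second, the dichotomy comes from a greedy scan of the demand pairs. We accept a pair if a large disc around its destination avoids the discs accepted so far, and the accepted sources can still be linked to the band. If many pairs are accepted, one flow computation connects their sources and discs to the band, and we route them in one sweep. Otherwise, after a second scan with the roles exchanged, the endpoints of many optimal paths lie in just two discs of small radius.

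Third, in the latter case we do not move the terminals to the boundary of a face. We search directly for nested pairs of well-connected \emph{arcs} on the boundaries of the two discs. Menger's theorem then produces the routing, and one argument covers both the disc and the cylinder.

Several ideas besides the dichotomy come from~\cite{CKL16}: measuring distance through faces, enclosing each terminal in a disc that is well connected to the outside, making paths monotone with respect to tight cycles, routing left-to-right pairs through a central crossbar, and thinning an optimal solution by a conflict graph before selecting non-crossing pairs by dynamic programming. Leading a bundle of paths past the destinations in turn goes back to~\cite{CS78,CK15}, and our chain of linked boxes resembles the path-of-sets systems of~\cite{CC16}. Cutting a plane graph along a shortest curve is a classical device~\cite{IS79}. The only results we use without proof are Menger's theorem, elementary plane topology, and the three classical theorems stated in Section~\ref{sec:prelims}.

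\paragraph{Organization.}
Section~\ref{sec:prelims} collects standard tools, whose proofs are partly deferred to Appendix~\ref{app:proofs}. Section~\ref{sec:setup} finds the band, and Section~\ref{sec:enclosures} establishes the dichotomy. Its two cases are handled in Sections~\ref{sec:case1} and~\ref{sec:case2}, which completes the proof of Theorem~\ref{thm:main2}. Section~\ref{sec:main1} derives Theorem~\ref{thm:main1}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelims}

In Sections~\ref{sec:prelims}--\ref{sec:case2}, $G$ is a simple connected graph drawn on the sphere. \emph{Disjoint} means node-disjoint. A \emph{demand path} is a path from the source to the destination of a demand pair. We use two topological facts repeatedly. Two curves in a closed disc must meet if their ends alternate on its boundary. Disjoint curves that join the two boundaries of a cylinder have the same cyclic order at both ends. Note also that the part of $G$ drawn on either closed side of a cycle is connected, because $G$ is.

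\paragraph{Three Classical Theorems.}
A vertex set $S$ is \emph{linked} to a vertex set $U$ if there are $|S|$ disjoint paths from $S$ to $U$.

\begin{theorem}[Perfect~\cite{Per68}]\label{thm:exchange}
If $S$ and $S'$ are both linked to $U$ and $|S'|>|S|$, then $S\cup\{s\}$ is linked to $U$ for some $s\in S'\setminus S$.
\end{theorem}

\begin{theorem}[Eppstein~\cite{Epp00}; see also~\cite{DMW17}]\label{thm:tripod}
Given a planar graph with a rooted spanning tree $T$, one can efficiently compute a tree decomposition in which every bag is the union of at most three paths of $T$ that start at the root.
\end{theorem}

\begin{theorem}[Lipton and Tarjan~\cite{LT79}]\label{thm:LT}
In an $h$-vertex planar graph, one can efficiently find $O(\sqrt h)$ vertices whose deletion leaves components with at most $2h/3$ vertices each.
\end{theorem}

\paragraph{Packing and Covering.}
The next lemma is the usual Erd\H{o}s--P\'osa argument for tree decompositions, as in~\cite{RS86}. Its proof is in the Appendix.

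\begin{lemma}\label{lem:pack}
Given a tree decomposition of $G$ and an integer $q\ge1$, we can efficiently either route $q$ demand pairs, or find fewer than $q$ bags whose union meets every demand path.
\end{lemma}

\paragraph{Distances and Separators.}
The \emph{radial graph} has the vertices of $G$ and one node inside each face. Each face node is joined, within its face, to all vertices on the boundary of that face. For $u,v\in V(G)$, the \emph{distance} $d(u,v)$ is half their distance in the radial graph. Thus distinct vertices are at distance $1$ exactly when they share a face. A \emph{geodesic} is a shortest path of the radial graph between two vertices of $G$. It meets the drawing of $G$ only in vertices, and contains at most one vertex of $G$ at each distance from its start. The following well-known fact is proved in the Appendix.

\begin{lemma}\label{lem:sep}
Let $A,B$ be disjoint connected subgraphs of $G$. Let $X$ be an inclusion-minimal vertex set that avoids $A\cup B$ and separates $A$ from $B$. Then $X$ has a cyclic order in which consecutive vertices are at distance at most $1$.
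\end{lemma}

\begin{corollary}\label{cor:geodesic}
Let $\gamma$ be a geodesic and $X$ a vertex set. Let $A,B$ be disjoint connected subgraphs that avoid $X\cup\gamma$ and are joined by more than $2|X|+2$ disjoint paths in $G$. Then some path from $A$ to $B$ avoids $X\cup\gamma$.
\end{corollary}

\begin{proof}
Otherwise $X\cup\gamma$ contains a minimal separator $Y$. Consider the distances of the vertices of $Y$ from the start of $\gamma$. By Lemma~\ref{lem:sep} they form an interval, and every value except the two extremes occurs at least twice. A value occurs at most once on $\gamma$, so there are at most $|X|+2$ values. Hence $|Y\cap\gamma|\le|X|+2$ and $|Y|\le2|X|+2$, a contradiction.
\end{proof}

\paragraph{Rings.}
Fix a vertex $\rho$, called the \emph{pole}, and picture it as the point at infinity. The \emph{disc} of a cycle avoiding $\rho$ is its closed side that does not contain $\rho$. The discs of two disjoint cycles are nested or disjoint.

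\begin{lemma}\label{lem:rings}
For every vertex $v$ and every $1\le j<d(v,\rho)$, we can efficiently find a cycle $Z_j(v)$, with disc $D_j(v)$, such that:
\begin{enumerate}
\item[(R1)] every vertex of $Z_j(v)$ is at distance exactly $j$ from $v$;
\item[(R2)] every vertex at distance less than $j$ from $v$ lies in the interior of $D_j(v)$, together with its incident open edges and faces;
\item[(R3)] every path that has distinct ends on $Z_j(v)$, and is otherwise drawn in the interior of $D_j(v)$, contains a vertex at distance less than $j$ from $v$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. We call these cycles the \emph{rings} around $v$. By (R1) and (R2), $D_j(v)$ contains all vertices within distance $j$ of $v$, and lies in the interior of $D_{j+1}(v)$. The \emph{size} of a disc is the number of vertices in it.

\begin{observation}\label{obs:absorb}
Suppose that $D_r(v)$ meets $D_r(v')$ and has at most its size, and that $4r<d(v',\rho)$. Then $D_r(v)\subseteq D_{4r}(v')$.
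\end{observation}

\begin{proof}
If the two rings are disjoint, then the discs are nested, and the sizes force $D_r(v)\subseteq D_r(v')$. Otherwise $d(v,v')\le2r$, so all vertices of $Z_r(v)$ are within distance $3r$ of $v'$. By (R2), this ring lies in $D_{4r}(v')$, and hence so does its disc.
\end{proof}

\paragraph{Meshes.}
A \emph{mesh} consists of consecutive rings $Z_a(v),\ldots,Z_b(v)$, called \emph{rows}, and of disjoint paths from $Z_a(v)$ to $Z_b(v)$, called \emph{columns}, such that each column meets each row in a subpath. The columns then visit the rows in order, and have the same cyclic order on every row. Versions of the next lemma appear in~\cite{GT12,CKL16,WZ23}; we prove it in the Appendix.

\begin{lemma}\label{lem:mesh}
If $a<b$ and there are $p\ge2$ disjoint paths from $Z_a(v)$ to $Z_b(v)$, then we can efficiently find a mesh with rows $Z_a(v),\ldots,Z_b(v)$ and $p$ columns.
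\end{lemma}

All routing inside meshes is done with the following observation.

\begin{observation}\label{obs:link}
Let $H$ be a union of at least $j$ disjoint paths called rows, and of disjoint paths called columns, where every column meets every row. If $A$ and $B$ each consist of $j$ vertices on $j$ distinct columns, then $H$ contains $j$ disjoint paths from $A$ to $B$.
\end{observation}

\begin{proof}
A set of fewer than $j$ vertices misses a row, a column meeting $A$, and a column meeting $B$. So it does not separate $A$ from $B$, and Menger's theorem applies.
\end{proof}

\section{Algorithm Setup}\label{sec:setup}

Our main technical result is the following.

\begin{theorem}\label{thm:q}
There are a constant $c$ and an efficient algorithm that, given a connected instance of \NDPplanar{} and an integer $q\ge1$ with $\opt\ge cq^{13}$, routes $q$ demand pairs.
\end{theorem}

Theorem~\ref{thm:main2} follows. In each component of $G$, run the algorithm for all $q\le n$ and keep the best valid routing, or a single demand path if that is better. A component with optimum $x$ contributes $\Omega(x^{1/13})$ paths, and $\sum_i x_i^{1/13}\ge(\sum_ix_i)^{1/13}$.

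We now prove Theorem~\ref{thm:q}. Let $c$ be sufficiently large, and set
\[\Delta=10q^3,\qquad L=103\Delta.\]

\begin{definition}
A \emph{band} is a sequence $C_1,\ldots,C_L$ of consecutive rings around some vertex, with respect to some pole. A vertex is \emph{exterior} if it does not lie strictly between $C_1$ and $C_L$. A path \emph{crosses} the band if it meets all $L$ rings and both its ends are exterior.
\end{definition}

\begin{lemma}\label{lem:band}
We can efficiently either route $q$ pairs, or list polynomially many bands, one of which is crossed by at least $\opt/(18q^2)-2L$ disjoint demand paths.
\end{lemma}

\begin{proof}
Fix a vertex $o$. Apply Theorem~\ref{thm:tripod} to the union of $G$ and its radial graph, with a breadth-first tree of the radial graph rooted at $o$. Removing the face nodes gives a tree decomposition of $G$ in which each bag is covered by three geodesics starting at $o$. If Lemma~\ref{lem:pack} does not route $q$ pairs, then fewer than $3q$ such geodesics meet all demand paths. One of them meets at least $\opt/(3q)$ paths of a fixed optimal solution. Let $o=g_0,g_1,\ldots,g_\ell$ be its vertices in $G$. The algorithm tries every choice of $g_\ell$.

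Take $g_\ell$ as the pole, and write $Z_i=Z_i(o)$ for $1\le i<\ell$. The geodesic must meet $Z_i$, so $g_i\in Z_i$ by (R1). These rings cut the sphere into $\ell$ closed regions, where region $j$ lies between $Z_{j-1}$ and $Z_j$, and the first and last regions are discs. The vertex sets of the regions form a path decomposition of $G$. If Lemma~\ref{lem:pack} again fails to route $q$ pairs, then some region $j$ meets at least $\opt/(3q^2)$ of the paths that meet the geodesic.

At most $6L+2$ of these paths contain a vertex $g_i$ with $j-1-3L\le i\le j+3L$. Each of the others meets all of $Z_{j+1},\ldots,Z_{j+3L}$, or all of $Z_{j-1-3L},\ldots,Z_{j-2}$. Split each of these two sequences into three bands. A path has only two ends, so it crosses one of the three bands of its sequence. Hence one of the six bands is crossed by at least $(\opt/(3q^2)-6L-2)/6$ paths. We list all bands around $o$, for all poles.
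\end{proof}

The rest of the algorithm is run on every listed band, and runs that fail are discarded. So fix a band that is crossed by a set $\pset$ of disjoint demand paths, with
\begin{equation}\label{eq:P}
|\pset|\ge cq^{11}/18-2L\ge2\Delta.
\end{equation}
The set $\pset$ is used only in the analysis.

The \emph{hub} is the closed region between $C_{50\Delta+1}$ and $C_{53\Delta}$. We divide its $3\Delta$ rings, in order, into $\Delta$ \emph{upper}, $\Delta$ \emph{middle} and $\Delta$ \emph{lower} rings. Let $U$ be the vertex set of one middle ring. From now on, all new rings are taken with respect to a fixed pole $\rho\in U$. A geodesic from an exterior vertex $v$ to the hub meets at least $50\Delta+1$ rings of the band, so its ends are at distance at least $50\Delta$. Therefore, for every exterior $v$ and $r\le48\Delta$, the disc $D_r(v)$ is defined and is disjoint from the hub.

\section{Enclosures and the Two Cases}\label{sec:enclosures}

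\subsection{Constructing Enclosures}

Let $t$ be an exterior terminal. Among all exterior vertices $v$ with $t\in D_\Delta(v)$, let $v(t)$ be one that maximizes the size of $D_\Delta(v)$. Note that $v=t$ is a candidate. The \emph{enclosure} of $t$ is the disc $E(t)=D_{3\Delta}(v(t))$. The maximal choice makes the enclosure well connected to the hub.

\begin{lemma}\label{lem:enclosure}
Let $Z=Z_r(v(t))$ with $\Delta\le r\le3\Delta$, and let $C$ be a ring of the hub. If a set $X$ of fewer than $\Delta$ vertices avoids $Z\cup C$, then $G-X$ contains a path from $Z$ to $C$.
\end{lemma}

\begin{proof}
Suppose that $X$ separates $Z$ from $C$, and take it minimal. Let $D=D_r(v(t))$. Every vertex of $X$ has a neighbor in the component of $G-X$ containing $C$, and this component lies outside $D$. So $X$ avoids $D$, and therefore separates all of $D$, including $t$, from $C$.

Assume first that $X$ has no exterior vertex. Then $t$ is joined to $C_1$ or to $C_L$ by a path of exterior vertices, which avoids $X$. Some path of $\pset$ avoids $X$ too, and it meets $C_1$, $C_L$ and $C$. This is a contradiction.

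So $X$ contains an exterior vertex $v'$. By Lemma~\ref{lem:sep} and (R2), $X$ lies in the interior of $D_\Delta(v')$. The part of $G$ outside this interior is connected, contains $C$ and avoids $X$, so it has no vertex in $D$. Thus $D_\Delta(v')$ contains all vertices of $D\supseteq D_\Delta(v(t))$, as well as $X$. This contradicts the choice of $v(t)$.
\end{proof}

\subsection{Selecting the Demand Pairs}

We scan the demand pairs $(s,t)$ whose terminals are both exterior, in non-increasing order of the size of $E(t)$. We \emph{accept} a pair if
\begin{enumerate}
\item[(i)] $E(t)$ is disjoint from the enclosures of all destinations accepted so far, and
\item[(ii)] $s$ is not an accepted source, and the accepted sources together with $s$ are linked to $U$.
\end{enumerate}
We then perform a second, independent scan, with the roles of sources and destinations exchanged. \emph{Case 1} occurs if one of the scans accepts at least $7q$ pairs, and \emph{Case 2} occurs otherwise.

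\begin{lemma}\label{lem:case2}
In Case 2 there are exterior vertices $u,w$ and a radius $r\le48\Delta$ with the following properties. Either $u=w$, or $D_r(u)$ and $D_r(w)$ are disjoint. Moreover, at least $(|\pset|-14q)/(49q^2)$ paths of $\pset$ start in $D_r(u)$ and end in $D_r(w)$.
\end{lemma}

\begin{proof}
Consider the first scan, and let $S$ be its final set of accepted sources. Every path of $\pset$ meets $U$, so the sources of these paths are linked to $U$. By Theorem~\ref{thm:exchange}, at most $|S|<7q$ of their pairs fail (ii). Each remaining pair $(s,t)$ of $\pset$ is accepted or fails (i). In both cases $E(t)$ meets an accepted enclosure $E(t')$ of at least the same size. By Observation~\ref{obs:absorb}, $t\in D_{12\Delta}(v(t'))$.

The same holds for the second scan. So, apart from at most $14q$ paths, every path of $\pset$ starts in one of fewer than $7q$ discs of radius $12\Delta$, and ends in one of fewer than $7q$ such discs. Choose the most frequent pair $D_{12\Delta}(u),D_{12\Delta}(w)$. If these discs are disjoint, let $r=12\Delta$. Otherwise let $r=48\Delta$, and replace both $u$ and $w$ by the center of the larger disc, using Observation~\ref{obs:absorb}.
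\end{proof}

\section{Case 1: Many Disjoint Enclosures}\label{sec:case1}

\begin{theorem}\label{thm:case1}
In Case 1 we can efficiently route $q$ demand pairs.
\end{theorem}

By symmetry, assume that the first scan accepts $7q$ pairs. If $q$ of them satisfy $s\in E(t)$, we route each of these inside its own enclosure. Otherwise, take $6q$ pairs with $s\notin E(t)$, and draw an arc from $(s,t)$ to $(s',t')$ whenever $s\in E(t')$. All out-degrees are at most $1$, so this graph can be greedily $3$-colored. From a largest color class we keep $2q$ pairs. Their sources are linked to $U$, and lie outside the enclosures of all $2q$ destinations.

\subsection{Constructing the Crossbar}

Let $t$ be one of the destinations, and write $Z_j=Z_j(v(t))$. There are $\Delta$ disjoint paths from $Z_{\Delta+1}$ to $Z_{3\Delta}$. Otherwise fewer than $\Delta$ vertices in the closed region between these rings would separate $Z_\Delta$ from the hub, contrary to Lemma~\ref{lem:enclosure}. By Lemma~\ref{lem:mesh}, we obtain a mesh with rows $Z_{\Delta+1},\ldots,Z_{3\Delta}$ and $4q^2$ columns. The \emph{box} of $t$ is the disc $W_t=D_{2\Delta}(v(t))$. Its \emph{ports} are the $4q^2$ vertices at which the columns leave it.

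Similarly, by~\eqref{eq:P}, the rings of the hub are the rows of a mesh with $2\Delta$ columns. We number these columns in cyclic order. The \emph{hub box} $W$ is the closed region spanned by the middle rings. Each column meets $W$ in a subpath. The upper end of this subpath is a \emph{port} of $W$ if the column is odd, and the lower end is a port if the column is even.

Let $Y$ consist of the $2q$ sources and the ports of all the boxes $W_t$. Then $|Y|=2q+8q^3\le\Delta$.

\begin{lemma}\label{lem:wires}
We can efficiently find $|Y|$ disjoint paths from $Y$ to ports of $W$ that meet the boxes only in their ends.
\end{lemma}

\begin{proof}
Let $G'$ be obtained from $G$ by deleting all vertices of all boxes, except the ports. It suffices to link $Y$ to the ports of $W$ in $G'$, and to stop each path at its first port of $W$. By Menger's theorem, we only need to show that for every set $X$ with $|X|<|Y|$, some path in $G'-X$ joins $Y$ to a port of $W$.

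Since $|X|<\Delta$, we can choose the following rings avoiding $X$: an upper ring $R$ and a lower ring $R'$ of the hub, and, for each destination $t$, one ring $R_t$ among $Z_{2\Delta+1}(v(t)),\ldots,Z_{3\Delta}(v(t))$. Call these rings \emph{fences}. From each port of $W_t$, follow its column outward until it reaches $R_t$. From each source, follow its path in the linkage to $U$ until it first reaches a fence. The former paths lie inside the discs of the fences $R_t$, and the latter lie outside them. So we get $|Y|$ paths in $G'$ that can intersect only on fences. One of them avoids $X$.

If this path ends on a fence $R_t$, we continue it to $R\cup R'$. Lemma~\ref{lem:enclosure} gives a path from $R_t$ to $R$ in $G-X$. Stop it at its first vertex in $R\cup R'$, and replace each excursion into the disc of a fence $R_{t'}$ by a part of that fence. The resulting walk avoids $X$ and all boxes.

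Finally, some odd column and some even column of the hub avoid $X$. The first leads from $R$ to a port of $W$, and the second leads from $R'$ to a port of $W$, both within $G'$.
\end{proof}

We call these paths \emph{wires}. Each source has one wire, each destination has $4q^2$ wires, and distinct wires end on distinct columns of the hub.

\subsection{Routing Through the Crossbar}

We first give each destination its own interval of columns, by the moving-knife rule of~\cite{DS61}. Scan the columns of the hub in order, counting the wires of each destination that has not been served. As soon as a count reaches $2q$, serve that destination these $2q$ wires, and reset all counts. At each reset, every unserved destination loses fewer than $2q$ of its $2q\cdot2q$ wires. So all $2q$ destinations are served.

Call the first $q$ wires served to $t$ its \emph{entries}, and the last $q$ its \emph{exits}. Place a \emph{divider} between two consecutive columns, separating the entries from the exits. We may reverse the numbering of the columns, which exchanges entries and exits. So we can assume that for $q$ of the pairs, the wire of the source precedes the divider of the destination. Keep only these pairs and dividers, and index them as $(s_1,t_1),\ldots,(s_q,t_q)$ in the order of the dividers.

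The \emph{block} $B_i$ consists of the columns between dividers $i-1$ and $i$, restricted to $W$, together with the subpaths of the middle rings that span them. For $i=1$ we take all columns before the first divider. The blocks are disjoint. The entries of $t_i$ end in $B_i$, and its exits end in $B_{i+1}$ if $i<q$. The wire of $s_i$ ends in one of $B_1,\ldots,B_i$.

We grow a path from each source, starting with its wire, in rounds $i=1,\ldots,q$. Before round $i$, the paths of $s_1,\ldots,s_{i-1}$ are finished, and every other path whose first wire ends in $B_1\cup\cdots\cup B_i$ currently ends at a port in $B_i$. The path of $s_i$ is one of them. Round $i$ has three steps.
\begin{enumerate}
\item By Observation~\ref{obs:link}, extend these at most $q$ paths disjointly inside $B_i$ to entries of $t_i$. Follow the entries to ports of $W_{t_i}$.
\item Continue the path of $s_i$ inward along its column to $Z_{\Delta+1}(v(t_i))$, and then inside the disc of this ring to $t_i$.
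\item Deleting that column turns each of the rows $Z_{\Delta+2}(v(t_i)),\ldots,Z_{2\Delta}(v(t_i))$ into a path that meets all other columns. There are at least $q$ such rows. By Observation~\ref{obs:link}, use them and the parts of the other columns that span them to extend the remaining paths disjointly to exits of $t_i$. Follow the exits to $B_{i+1}$.
\end{enumerate}
In round $q$, only the path of $s_q$ is left. Each block, box $W_{t_i}$ and wire is used at most once, and a used wire meets a block or box only at an endpoint of the paths built there. So the $q$ paths are disjoint. This proves Theorem~\ref{thm:case1}.

\section{Case 2: Terminals in Two Discs}\label{sec:case2}

\begin{theorem}\label{thm:case2}
Let $D=D_r(u)$ and $D'=D_r(w)$ be given, where $u=w$ or $D\cap D'=\emptyset$, and let $M=2q(r+1)$. Suppose that there are $(4r+1)(6q^2M+2)$ disjoint demand paths, each of which starts in $D$, ends in $D'$, and has a vertex outside $D\cup D'$. Then we can efficiently route $q$ demand pairs.
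\end{theorem}

This completes the proof of Theorem~\ref{thm:q}. Indeed, in Case 2 we try all choices of $u,w,r$. For $r\le48\Delta$, the theorem requires $O(q^3r^2)=O(q^9)$ paths. Lemma~\ref{lem:case2} and~\eqref{eq:P} provide that many when $c$ is large. Each of them meets the hub, and so has a vertex outside both discs.

We turn to the proof of Theorem~\ref{thm:case2}. Let $Z,Z'$ be the boundaries of $D,D'$. Fix a breadth-first tree of the radial graph rooted at $u$, and, if $w\neq u$, another rooted at $w$. The \emph{spoke} of a vertex $z\in Z$ is the tree path from $u$ to $z$. It contains $r+1$ vertices of $G$. By (R2) it lies in the interior of $D$, except for $z$. The spokes of $Z'$ are defined in the same way.

Let $\gamma$ be a geodesic from $u$ to $w$ if $u\ne w$, and any spoke otherwise. By (R1), $\gamma$ meets each of $Z,Z'$ in exactly one vertex. Removing the interiors of $D$ and $D'$, and cutting along $\gamma$, leaves a disc $\Sigma$. Let $G_0$ be the part of $G-\gamma$ drawn in $\Sigma$. The paths $\sigma=Z-\gamma$ and $\sigma'=Z'-\gamma$ lie on the boundary of $\Sigma$, and coincide if $u=w$. Let $\prec$ order their vertices along this boundary, starting with $\sigma$.

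An \emph{arc} is a subpath of $\sigma$ or $\sigma'$ with at least three vertices. An arc $I$ and the tree path between its ends bound a region of $D$ or $D'$. This region, including $I$ except for its ends but excluding the tree path, is the \emph{sector} of $I$. Disjoint arcs have disjoint sectors. Indeed, if they lie on the same ring, then the subtree spanning their four ends cuts the disc into four regions, two of which are these sectors. A \emph{leg} of $I$ is a path in its sector that meets $I$ exactly in its last vertex.

\begin{definition}
An arc is \emph{good} if its sector contains a demand path. A pair of disjoint arcs $I\prec J$ is \emph{good} if $G$ has $M$ disjoint paths from $I$ to $J$, and there is a demand pair with one terminal starting a leg of $I$ and the other starting a leg of $J$. A \emph{chain} is a sequence of good pairs $(I_1,J_1),\ldots,(I_q,J_q)$ of disjoint arcs, with $I_1\prec\cdots\prec I_q\prec J_q\prec\cdots\prec J_1$.
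\end{definition}

\begin{lemma}\label{lem:exists}
There are $q$ disjoint good arcs, or there is a chain.
\end{lemma}

\begin{lemma}\label{lem:chain}
Given a chain, we can efficiently route $q$ demand pairs.
\end{lemma}

These lemmas imply Theorem~\ref{thm:case2}. There are polynomially many arcs, and goodness is tested by reachability and maximum flow. A largest set of disjoint good arcs can be found greedily, and it yields one demand path per arc. A chain can be found by a longest path computation in the nesting order on good pairs.

\subsection{Existence: Proof of Lemma~\ref{lem:exists}}

For each of the given demand paths $P$, let $a_P$ be its first vertex on $Z$, and $b_P$ its last vertex on $Z'$. We call them the \emph{marks} of $P$. They are distinct, because $P$ leaves $D\cup D'$. The part of $P$ before $a_P$ lies in the interior of $D$, and the part after $b_P$ lies in the interior of $D'$.

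The two spokes at the marks of $P$ meet at most $2r$ other paths. Join each $P$ to those paths. Every subgraph of the resulting conflict graph has average degree at most $4r$, so the graph is $(4r+1)$-colorable. Take a largest color class, and discard the at most two paths with a mark on $\gamma$. We obtain a set $\qset$ of at least $6q^2M$ paths, \emph{none of which meets a spoke at a mark of another}. The \emph{interval} of $P\in\qset$ is the $\prec$-interval between its marks.

\begin{claim}\label{claim:laminar}
If $u=w$, then any two of these intervals are nested or disjoint. If $u\ne w$, then at least half of them are pairwise nested.
\end{claim}

\begin{proof}
Let $F$ be the union of the spokes at all marks of $\qset$. It consists of one tree or of two disjoint trees. Walking around a tree visits its marks in their cyclic order on the ring. For $P\in\qset$, let $P^*$ be a minimal subpath of $P$ from the spoke of $a_P$ to the spoke of $b_P$, and let $a^*,b^*$ be its ends. Then $P^*$ meets $F$ only in $a^*$ and $b^*$.

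No spoke of another path contains $a^*$. So the subtree of $F$ below $a^*$ contains $a_P$, and is disjoint from the corresponding subtrees of all other paths. The walk around the tree traverses this subtree in one stretch. Hence moving $a_P$ to $a^*$, and likewise $b_P$ to $b^*$, does not change the cyclic order among points of different paths. If $P^*$ is a single vertex, then both marks of $P$ lie in one stretch, and alternate with no other pair of marks.

If $u=w$, the complement of $F$ is a disc, in which the paths $P^*$ are disjoint. So no two pairs of marks alternate on $Z$, as claimed. If $u\ne w$, the complement of $F$ is a cylinder, and the paths $P^*$ join its two boundaries. Thus, when the marks $a_P$ are listed in increasing order, the marks $b_P$ form a cyclic shift of a decreasing sequence. They split into two decreasing runs, and the longer run gives nested intervals.
\end{proof}

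We now have $3q^2M$ intervals, any two of which are nested or disjoint. Grouping them by depth of nesting shows that $qM$ of them are pairwise nested, or else $u=w$ and $3q$ of them are pairwise disjoint. We use one further remark. Suppose that a mark of $P$ is an inner vertex of an arc whose ends are marks of other paths of $\qset$. Then $P$ avoids the tree path bounding the sector, so the part of $P$ between this mark and the corresponding terminal is a leg of the arc.

Given $3q$ disjoint intervals, split them into $q$ consecutive triples. The six marks of a triple span an arc. By the remark, both terminals of the middle path start legs of this arc, and the arc joins the two legs. So we obtain $q$ disjoint good arcs.

Given $qM$ nested intervals, split them into $q$ consecutive groups of $M\ge3$. Let the left marks of the $i$th group, counted from the outside, span the arc $I_i$, and let its right marks span $J_i$. The paths of the group contain $M$ disjoint paths from $I_i$ to $J_i$. Any path of the group other than the first and the last provides the two legs. So we obtain a chain. \qed

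\subsection{Routing: Proof of Lemma~\ref{lem:chain}}

For each $i$, take the demand pair and the legs that make $(I_i,J_i)$ good. Let the legs end at $a_i\in I_i$ and $b_i\in J_i$. The $2q$ legs lie in disjoint sectors, and meet $G_0$ only in these ends. It suffices to find $q$ disjoint paths from $\{a_1,\ldots,a_q\}$ to $\{b_1,\ldots,b_q\}$ in $G_0$. Indeed, $a_1,\ldots,a_q,b_q,\ldots,b_1$ appear in this order on the boundary of $\Sigma$, so such paths must join $a_i$ to $b_i$ for every $i$.

By Menger's theorem, we need to show that no set $X\subseteq V(G_0)$ of fewer than $q$ vertices separates the two sets. Choose $i$ such that $X$ avoids $I_i\cup J_i$. Let $X^+$ consist of $X$ and the vertices of all spokes that end in $X$. Then $X^+$ also avoids $I_i\cup J_i$, and
\[2|X^+|+2\le2(q-1)(r+1)+2<M.\]
By Corollary~\ref{cor:geodesic}, some path $P$ in $G$ from $I_i$ to $J_i$ avoids $X^+\cup\gamma$.

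Consider an excursion of $P$ into the interior of $D$, with ends $x,y\in\sigma$. Suppose that the subpath of $\sigma$ between $x$ and $y$ contains a vertex $z\in X$. The spoke of $z$ and the geodesic $\gamma$ together contain a curve in $D$ from $z$ to the vertex of $\gamma$ on $Z$. The ends of this curve alternate with $x$ and $y$, so $P$ meets it, in a vertex of $X^+\cup\gamma$. This is impossible. We may therefore replace the excursion by the subpath of $\sigma$, and do the same for excursions into $D'$. The result is a walk from $I_i$ to $J_i$ in $G_0-X$, which extends along the two arcs to $a_i$ and $b_i$. \qed

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:main1}

We decompose $G$ recursively into \emph{pieces}. The only piece of level $0$ is $G$. In each piece $H$ of level $i$, we compute a separator $X_H$ by Theorem~\ref{thm:LT}. The components of $H-X_H$ are pieces of level $i+1$. The pieces of level $i$ are disjoint, and have at most $n_i=(2/3)^in$ vertices each. We apply Theorem~\ref{thm:main2} to every piece, with the demand pairs it contains. The routings found on one level together form a solution, and we return the best level. Let $A$ be its value.

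Charge each path of an optimal solution to the deepest piece $H$ that contains it. The path meets $X_H$. So if $k_H$ paths are charged to a piece $H$ of level $i$, then $k_H=O(\sqrt{n_i})$. The optimum in $H$ is at least $k_H$, and hence we route
\[\Omega\bigl(k_H^{1/13}\bigr)=\Omega\bigl(k_H/n_i^{6/13}\bigr)\]
pairs in $H$. It follows that $O(A\cdot n_i^{6/13})$ paths are charged to level $i$. Summing the geometric series gives $\opt=O(A\cdot n^{6/13})$. \qed

\section{Conclusion and Open Problems}\label{sec:conclusion}

The exponent $13$ is the sum of three losses: $q^2$ in finding the band, $q^2$ in choosing two discs, and $q^9$ in Case 2. We have not tried to optimize them. By the argument of Section~\ref{sec:main1}, routing $\Omega(\opt^{\alpha})$ pairs for a constant $\alpha<1$ gives an $O(n^{(1-\alpha)/2})$-approximation. It would be interesting to reach $\alpha=1/2$, which would match the ratio of~\cite{CK15} for grids. Our proof relies on node-disjointness, both in Lemma~\ref{lem:pack} and in the fact that disjoint paths cannot cross. We do not know how to adapt it to edge-disjoint paths in planar graphs.

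\appendix

\section{Proofs Omitted from Section~\ref{sec:prelims}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:pack}}

Root the decomposition tree. For a node $x$, let $V_x$ be the set of vertices that have not been deleted and lie in a bag of the subtree of $x$. While the current graph has a demand path, choose a deepest node $x$ such that $G[V_x]$ contains one. Route that path, record the bag of $x$, and delete $V_x$.

The routed paths are disjoint. If a demand path of the current graph meets $V_x$ and avoids the bag of $x$, then it lies in $V_y$ for a child $y$ of $x$, contrary to the choice of $x$. So every demand path meets the bag recorded in the first round that deletes one of its vertices. The number of recorded bags equals the number of routed pairs. \qed

\subsection{Proof of Lemma~\ref{lem:sep}}

Let $A',B'$ be the components of $G-X$ containing $A,B$. By minimality, every vertex of $X$ has a neighbor in both. Hence $G-A'$ is connected, and the edges leaving $A'$ form a cycle of the dual graph. This is a closed curve with $A'$ on one side and $G-A'$ on the other. Label each edge it crosses with its end in $X$. Every vertex of $X$ occurs as a label, and consecutive labels share a face.

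It remains to see that the edges with the same label are consecutive. Otherwise labels $x,y,x,z$ with $y,z\ne x$ occur in this cyclic order. On the side containing $G-A'$, join the first and third of these edges through $x$. Join the second and fourth through $y$, $B'$ and $z$, or just through $y$ if $y=z$. These are disjoint curves in a disc with alternating ends, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:rings}}

Let $G_j$ be obtained by deleting all vertices at distance less than $j$ from $v$. The deleted vertices, with their incident open edges and faces, form a single face $f$ of $G_j$, since geodesics connect them to $v$. The boundary of $f$ is a subgraph $B$ whose vertices are at distance exactly $j$ from $v$. As $d(v,\rho)>j$, the pole lies in a face of $B$ other than $f$. So some cycle of $B$ separates $f$ from $\rho$, and we let $Z_j(v)$ be such a cycle. Then $f$ lies in the interior of $D_j(v)$, which gives (R1) and (R2).

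A path as in (R3) divides the interior of $D_j(v)$ into two regions. Each region has an edge of $Z_j(v)\subseteq B$ on its boundary, and therefore meets $f$. Since $f$ is connected, the path meets $f$. So it is not a path of $G_j$, and contains a deleted vertex. \qed

\subsection{Proof of Lemma~\ref{lem:mesh}}

We omit $v$ from the notation. Find the $p$ paths by maximum flow, and shorten them so that they meet $Z_a$ only in their first vertices and $Z_b$ only in their last. We handle $j=a+1,\ldots,b-1$ in order, assuming that every path meets $Z_{j-1}$ in a subpath. Then no path returns to $D_{j-1}$ after leaving it. All vertices at distance less than $j$ from $v$ lie in $D_{j-1}$. So by (R3), no path enters the interior of $D_j$ after its first visit to $Z_j$.

Fix a path $P$, and delete from $Z_j$ the vertices of all other paths. We claim that $P$ meets only one component of what remains. Otherwise there are vertices $x,x',y,y'$ in this cyclic order on $Z_j$, with $x,y$ on $P$ and $x',y'$ on other paths. Join $x$ to $y$ along $P$. Join $x'$ to $y'$ by following their paths to $Z_b$, and going around $Z_b$ so as to avoid the end of $P$. These are disjoint curves with alternating ends, in the disc complementary to the interior of $D_j$. This is impossible.

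For each $P$, replace the part between its first and last visits to $Z_j$ by the subpath of that component with the same ends. Each new subpath avoids the other old paths. Two new subpaths cannot meet, since one would then contain an end of the other. So the paths remain disjoint, each meets $Z_j$ in a subpath, and nothing has changed on the earlier rings. \qed

\section{Table of Parameters}

\begin{center}
\begin{tabular}{|l|l|l|}\hline
$q$ & $\Theta(\opt^{1/13})$ & number of pairs to route\\ \hline
$\Delta$ & $10q^3$ & connectivity between an enclosure and the hub\\ \hline
$L$ & $103\Delta$ & number of rings in the band\\ \hline
$r$ & $12\Delta$ or $48\Delta$ & radius of the discs in Case 2\\ \hline
$M$ & $2q(r+1)$ & connectivity of a good pair of arcs\\ \hline
\end{tabular}
\end{center}

\end{document}
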